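# The Dinitz problem has $n^{(1-o(1))n^2}$ solutions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Janssen proved that if $r<n$ and every cell of an $r\times n$ array has a list of $n$ symbols, then a partial Latin rectangle can be chosen from the lists. Galvin extended this to $r=n$ and to all bipartite multigraphs. We prove a counting version of both theorems with the same list sizes. For all $r\le n$ and all lists of size $n$, there are at least $(cn/\log^2 n)^{rn}$ solutions, where $c>0$ is absolute. More generally, a bipartite multigraph with $m$ edges, maximum degree $k$ and lists of size $k$ has $k^{(1-o(1))m}$ proper list edge-colourings. The exponent is asymptotically optimal.

## 1. Introduction

Let $G$ be a bipartite multigraph in which each edge $f$ has a finite list $L(f)$ of colours. An *$L$-colouring* gives each edge a colour from its list so that edges with a common endpoint get different colours. Let $P(G,L)$ be the number of $L$-colourings. For $G=K_{r,n}$, these are the $r\times n$ partial Latin rectangles with entries from the lists.

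### Previous results

Janssen [10] proved that $P(K_{r,n},L)\ge1$ if $r<n$ and all lists have size $n$. Galvin [8] proved that $P(G,L)\ge 1$ whenever all lists have size at least the maximum degree of $G$, settling Dinitz's conjecture.

Borodin, Kostochka and Woodall [3] showed that lists of size $\max(\deg u,\deg v)$ on each edge $uv$ suffice. On $K_{r,n}$ this is Galvin's condition. Galvin's theorem has also been extended to online colouring [13], to supermodular colouring (see [14]) and, in a recent preprint, to claw-free perfect graphs [12]. All of these are existence theorems.

Much less is known about the number of solutions for lists of size exactly $n$.

- If all lists on $K_{n,n}$ are equal, the solutions are the Latin squares. There are $((1+o(1))n/e^2)^{n^2}$ of them [11, Chapter 17].
- Cambie, Cames van Batenburg, Davies and Kang [5, Section 6.1] obtained $n^{(1-o(1))n^2}$ solutions for one particular non-constant list assignment.
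- For arbitrary lists, one can combine existence with the Alon–Füredi theorem [1], in the manner of [4]. This gives roughly $n^{r(n-r)/2}$ solutions. That is about $n^{n/2}$ for $(n-1)\times n$ rectangles, and a single solution for squares.

I know of no earlier bound of the form $n^{\Omega(n^2)}$ for the Dinitz problem with arbitrary lists.

### New results

**Theorem 1.** *Let $G$ be a bipartite multigraph with $m$ edges and maximum degree at most $k$, where $k\ge1$. Suppose $|L(f)|\ge k$ for every edge $f$. Put $\ell=\lfloor\log_2k\rfloor+1$ and $C=4\cdot10^6$. Then*

$$P(G,L)\ \ge\ (C\ell^3)^{-m}\prod_f|L(f)|.$$

*If $G$ is simple, then $\ell^3$ can be replaced by $\ell^2$.*

Taking $G=K_{r,n}$ and $k=n$ gives the following strengthening of Janssen's theorem.

**Corollary 2.** *Let $r\le n$, and let $S_{ij}$ be sets of size $n$ for $1\le i\le r$, $1\le j\le n$. The number of $r\times n$ partial Latin rectangles with $(i,j)$ entry in $S_{ij}$ is at least*

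$$\left(\frac{n}{C(1+\log_2n)^2}\right)^{rn}=n^{(1-o(1))rn}.$$

*Here $o(1)\to0$ as $n\to\infty$, uniformly in $r$ and in the lists.*

The bound in Theorem 1 is positive, so it contains Galvin's theorem for every $k$. Its new content is for large $k$, and we have not optimised $C$. Since $P(G,L)\le\prod_f|L(f)|$, the bound is sharp up to a polylogarithmic factor per edge. Latin squares show that a factor of $e^2-o(1)$ per edge can be necessary. We do not determine whether the logarithms can be removed.

### Method

Galvin's proof turns an ordinary edge-colouring $c$ into an $L$-colouring. It uses stable matchings and the kernel method of Bondy, Boppana and Siegel (see [2]). We randomise this procedure by allowing an edge to decline a colour when it can afford to.

We then show that no $L$-colouring receives much probability, even after summing over all $c$. An edge with much room to decline colours is unlikely to receive any particular colour. An edge with little room reveals much about $c$. A guessing argument shows that these two effects balance. The theorem follows because there are many choices of $c$.

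## 2. Reductions

Write $E$ for the edge set and $[k]=\{1,\dots,k\}$. Call the vertices on one side *rows* and those on the other side *columns*. We may assume $m\ge 1$. It suffices to prove Theorem 1 under two further assumptions.

**(A) Every list has size exactly $k$.** Choose a uniformly random $k$-element sublist of each list, independently. Each $L$-colouring survives with probability $\prod_f k/|L(f)|$. Averaging the bound for the sublists gives the bound for $L$.

**(B) Every degree lies in $(k/2,k]$.** Delete isolated vertices and take $k!$ disjoint copies of $G$ with their lists. For each row of degree $i$, split its copies into groups of size $\lfloor k/i\rfloor$ and identify the vertices in each group. All row degrees now lie in $(k/2,k]$.

The new multigraph has $k!\,m$ edges and at most $P(G,L)^{k!}$ list colourings. It is simple if $G$ is simple. So the theorem for it implies the theorem for $G$. Now repeat the construction for the columns.

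We assume (A) and (B) from now on. In particular, each side has at most $2m/k$ vertices.

Let $\mathcal C$ be the set of proper edge-colourings $c:E\to[k]$. We call $c(f)$ the *level* of $f$, and reserve the word *colour* for elements of the lists.

**Lemma 3.** $|\mathcal C|\ge(k/e^4)^m$.

*Proof.* This is the standard argument for counting Latin squares. Add vertices and edges to obtain a $k$-regular bipartite multigraph $G^+$ with $N\le2m/k$ vertices on each side.

By the Egorychev–Falikman theorem [6], a nonnegative $N\times N$ matrix with all row and column sums equal to $i$ has permanent at least $i^NN!/N^N\ge(i/e)^N$. Removing perfect matchings one at a time, we see that $G^+$ has at least

$$\prod_{i=1}^k(i/e)^N\ge(k/e^2)^{kN}$$

proper edge-colourings from $[k]$. Each member of $\mathcal C$ has at most $k^{kN-m}$ extensions to $G^+$. Hence $|\mathcal C|\ge k^me^{-2kN}\ge (k/e^4)^m$. ∎

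For each $c\in\mathcal C$ we will construct a probability distribution $\mathbb P_c$ on the $L$-colourings with the following property.

**Proposition 4.** *For every $L$-colouring $\varphi$:*

(a) $\displaystyle\sum_{c\in\mathcal C}\mathbb P_c(\varphi)\le(24576\,e\,\ell^3)^m$.

(b) *If $G$ is simple, then* $\displaystyle\sum_{c\in\mathcal C}\mathbb P_c(\varphi)\le(2304\,e\,\ell^2)^m$.

*Proof of Theorem 1 from Proposition 4.* We have

$$(k/e^4)^m\le|\mathcal C|=\sum_\varphi\sum_c\mathbb P_c(\varphi)\le P(G,L)\,\max_\varphi\sum_c\mathbb P_c(\varphi),$$

and $24576\,e^5<C$. ∎

## 3. A randomised form of Galvin's procedure

Fix $c\in\mathcal C$. Following Galvin, say that an edge $g$ *dominates* an edge $f$ if

- they share a row and $c(g)<c(f)$, or
- they share a column and $c(g)>c(f)$.

Let $D(f)$ be the set of edges dominating $f$. Then $|D(f)|\le(c(f)-1)+(k-c(f))=k-1$.

A *kernel* of $A\subseteq E$ is a matching $M\subseteq A$ such that every edge of $A\setminus M$ is dominated by an edge of $M$. Every $A\subseteq E$ has a kernel. This is the stable matching theorem for bipartite multigraphs [7, 8], with rows preferring low levels and columns preferring high levels.

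### The procedure

Name the colours $1,\dots,K$. We run rounds $\alpha=1,\dots,K$. If $f$ is uncoloured after the first $\alpha-1$ rounds, where $1\le\alpha\le K+1$, define its *slack* at that time by

$$s_\alpha(f)=|\{\beta\in L(f):\beta\ge\alpha\}|-1-|\{g\in D(f):g\text{ is still uncoloured}\}|.$$

Round $\alpha$ has two steps.

1. Each uncoloured edge $f$ with $\alpha\in L(f)$ independently becomes *active* for this round with probability $2/(s_\alpha(f)+2)$.
2. Among the kernels of the set of active edges, choose one with the smallest sum of levels, breaking ties by a fixed rule. Call it $M_\alpha$ and give its edges colour $\alpha$.

If $f$ is still uncoloured after round $\alpha$, then

$$s_{\alpha+1}(f)=s_\alpha(f)+|D(f)\cap M_\alpha|-\mathbf 1[\alpha\in L(f)].\tag{1}$$

Call such a round a *gain* for $f$ if its slack rises, and a *pass* for $f$ if its slack falls. A pass occurs exactly when $\alpha\in L(f)$ and no edge of $M_\alpha$ dominates $f$. It lowers the slack by one.

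Slacks are initially nonnegative. In a pass, $f$ must have been inactive, because $M_\alpha$ is a kernel. An edge with slack $0$ and $\alpha$ in its list is active with probability $1$. So slacks remain nonnegative, and the procedure is well defined.

An edge still uncoloured after round $K$ would have negative slack. Hence the procedure always produces an $L$-colouring $\varphi$. Let $\mathbb P_c$ be its distribution.

### The probability of a colouring

Suppose $\mathbb P_c(\varphi)>0$. All slacks, gains and passes are determined by $c$ and $\varphi$. Let $w(f)$ be $s_1(f)$ plus the sum of all rises in the slack of $f$ before it is coloured. By (1),

$$0\le w(f)\le s_1(f)+|D(f)|=k-1.$$

The slack of $f$ never exceeds $w(f)$. Also, $f$ has at most $w(f)$ gains and at most $w(f)$ passes. For $\alpha<\varphi(f)$ put

$$q_\alpha(f)=\frac1{s_{\alpha+1}(f)+3}\ \ge\ \frac1{w(f)+3}.\tag{2}$$

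For the output to be $\varphi$, each edge $f$ must be inactive in all its passes and active in round $\varphi(f)$. Multiplying conditional probabilities round by round gives $\mathbb P_c(\varphi)\le\prod_fW(f)$, where

$$W(f)=\frac{2}{s_{\varphi(f)}(f)+2}\prod_{\alpha\text{ a pass for }f}\frac{s_\alpha(f)}{s_\alpha(f)+2}.$$

**Lemma 5.** *For every edge $f$,*

$$W(f)\le\frac2{w(f)+1}\prod_{\alpha\text{ a pass for }f}(1-q_\alpha(f)).$$

*In particular,*

$$\mathbb P_c(\varphi)\le\prod_f\frac{2}{w(f)+1}.\tag{3}$$

*Proof.* Write $w=w(f)$, and let $p$ be the number of passes for $f$. Then $s_{\varphi(f)}(f)=w-p$. At a pass $\alpha$ with $s=s_\alpha(f)$, we have $q_\alpha(f)=1/(s+2)$, so

$$\frac{s}{s+2}=\frac{s}{s+1}\,(1-q_\alpha(f)).$$

If $i$ passes have already occurred, then $s\le w-i$. The lemma follows from

$$\frac{2}{w-p+2}\prod_{i=0}^{p-1}\frac{w-i}{w-i+1}=\frac{2}{w-p+2}\cdot\frac{w-p+1}{w+1}\le\frac2{w+1}.\qquad∎$$

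Both parts of Proposition 4 use the same principle. We describe a randomised *guesser* that knows only $G$, $L$ and $\varphi$, and tries to reconstruct $c$. It stops without output if its guesses become inconsistent. The probabilities of its possible outputs sum to at most $1$. So it suffices to show that it outputs each $c$ with probability not much smaller than $\mathbb P_c(\varphi)$.

## 4. Simple graphs

We first prove Proposition 4(b), which already gives Corollary 2. Let $G$ be simple. Fix $\varphi$, and consider $c\in\mathcal C$ with $\mathbb P_c(\varphi)>0$.

For an edge $f$, let $B(f)$ be the set of edges $h$ in its row with $\varphi(h)<\varphi(f)$. Define two subsets of $B(f)$.

- $I(f)$ consists of those $h$ with $c(h)<c(f)$.
- $T(f)$ consists of those $h$ such that $\varphi(h)\in L(f)$ and no edge $g$ in the column of $f$ has both $\varphi(g)=\varphi(h)$ and $c(g)>c(f)$.

Given $\varphi$, the set $T(f)$ depends only on the levels in the column of $f$. It is nevertheless a good approximation to $I(f)$:

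$$|I(f)\,\triangle\, T(f)|\le2w(f).\tag{4}$$

Indeed, if $h\in T(f)\setminus I(f)$, then round $\varphi(h)$ is a pass for $f$. If $h\in I(f)\setminus T(f)$, then $h$ dominates $f$, and either $\varphi(h)\notin L(f)$ or a second edge of that colour dominates $f$. By (1), that round is a gain for $f$. The edges of $B(f)$ have distinct colours, so (4) follows.

Define the *class* $j(f)$ to be the least integer $j\ge0$ with $w(f)+1\le2^j\ell$. Then $j(f)\le\ell$. Put $\tau(f)=2^{j(f)}$. Let $\rho$ be the distribution on $\{0,\dots,\ell\}$ with $\rho(0)=1/2$ and $\rho(j)=1/(2\ell)$ for $j\ge1$.

### The guesser

1. Select each column independently with probability $1/\ell$. Call the edges in selected columns *tests*. Guess the level of each test uniformly from $[k]$. If these guesses are correct, $T(f)$ is known for every test $f$.
2. Guess the class of each edge according to $\rho$.
3. For each row and each level in $[k]$, guess by a fair coin whether that level occurs in the row. If so, guess the class of the edge at that level according to $\rho$.
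4. Call the set of edges with a given row and class a *group*. For each group, guess the order of its edges by level, as described below.

If all guesses are correct, steps 2–4 determine $c$, and the guesser outputs it.

In step 4, insert the edges of a group into a linear order one at a time, in decreasing order of colour. When $h$ is to be inserted, the tests already present divide the insertion positions into consecutive nonempty intervals. Number these intervals $0,1,2,\dots$.

Placing $h$ in interval $i$ decides, for each test $f$ already present, whether $h$ is below $f$. Let $b_i$ be the number of these tests for which the statements "$h$ is below $f$" and "$h\in T(f)$" have different truth values. Choose interval $i$ with probability proportional to $\exp(-b_i/(2\tau(h)))$. Then choose a uniformly random position in that interval.

### The probability of success

Each test between intervals $i$ and $i'$ contributes to $b_i$ or to $b_{i'}$. Hence $b_i+b_{i'}\ge|i-i'|$. If $i_0$ minimises $b_i$, it follows that $b_i\ge|i-i_0|/2$. The normalising constant is therefore at most

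$$1+2\sum_{x\ge1}e^{-x/(4\tau(h))}\le1+8\tau(h)\le9\tau(h).$$

Condition on the set of selected columns, and let $X$ be the number of tests. In the run where all guesses are correct, let $a(h)$ be the number of positions in the correct interval for $h$. Let $b(h)$ be the value of $b_i$ for that interval. There are at most $2m/k$ rows, so step 3 uses at most $2m$ coins. The conditional probability of outputting $c$ is thus at least

$$k^{-X}\,4^{-m}\prod_h\frac{\rho(j(h))^2\exp\bigl(-b(h)/(2\tau(h))\bigr)}{9\,\tau(h)\,a(h)}.\tag{5}$$

We average over the selected columns, using three estimates.

First, $\mathbb EX=m/\ell$, so $k^{-\mathbb EX}\ge2^{-m}$.

Second, the edges of a row lie in distinct columns, because $G$ is simple. They are therefore tests independently. The run of non-tests on each side of the correct position of $h$ has expected length at most $\ell-1$. So $\mathbb Ea(h)\le2\ell$, and hence $\mathbb E\log a(h)\le\log(2\ell)$.

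Third, $b(h)$ counts tests $f$ in the group of $h$ with $h\in I(f)\triangle T(f)$. By (4),

$$\sum_h\frac{b(h)}{2\tau(h)}\le\sum_{f\text{ a test}}\frac{w(f)}{\tau(f)}\le\ell X,$$

and the right-hand side has expectation $m$.

Apply Jensen's inequality $\mathbb EZ\ge\exp(\mathbb E\log Z)$ to (5). The guesser outputs $c$ with probability at least

$$(144e)^{-m}\prod_h\frac{\rho(j(h))^2}{\tau(h)\,\ell}.$$

If $j(h)=0$, the factor for $h$ is $1/(4\ell)$. If $j(h)\ge1$, then $\tau(h)\ell<2(w(h)+1)$. In both cases the factor is at least $1/(8\ell^2(w(h)+1))$.

By (3), the probability of outputting $c$ is therefore at least $(2304\,e\,\ell^2)^{-m}\,\mathbb P_c(\varphi)$. Summing over $c$ proves Proposition 4(b). ∎

## 5. Multigraphs

In a multigraph a row may meet very few columns, so sampling columns no longer helps. We use the minimality of the kernels instead.

### Pointers

Consider a run of the procedure with levels $c$ and output $\varphi$. For an edge $h$ of colour $\alpha$, let $R(h)$ be the set of edges $f$ in the column of $h$ such that

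- $\varphi(f)>\alpha$ and $\alpha\in L(f)$, and
- no edge $g\in M_\alpha$ in the row of $f$ has $c(g)<c(f)$.

The only edge of $M_\alpha$ that can dominate such an $f$ is $h$. Hence, for $f\in R(h)$,

$$\begin{aligned}c(f)>c(h)&\ \Longrightarrow\ \alpha\text{ is a pass for }f,\\ c(f)<c(h)&\ \Longrightarrow\ s_{\alpha+1}(f)=s_\alpha(f).\end{aligned}\tag{6}$$

Define the *pointer* $t(h)$ to be the highest-level edge of $R(h)$ that was active in round $\alpha$. If there is none, put $t(h)=*$. We use the conventions $c(*)=0$ and $q_\alpha(*)=1$. Edges are inactive in their passes, so (6) gives $c(t(h))<c(h)$.

If $t(h)\ne*$ and the row of $t(h)$ contains an edge of $M_\alpha$, call that edge the *parent* of $h$. Otherwise $h$ has no parent. The next lemma is a form of the rotation argument for stable matchings [9].

**Lemma 6.** *The parent relation has no cycles, including cycles of length one.*

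*Proof.* Suppose $h_1,\dots,h_p\in M_\alpha$ are distinct and $h_{i+1}$ is the parent of $h_i$, with indices modulo $p$. Replace each $h_i$ by $t(h_i)$.

The edge $t(h_i)$ lies in the column of $h_i$ and the row of $h_{i+1}$. So we obtain a matching $M'$ of active edges that covers the same vertices as $M_\alpha$. Since $t(h_i)\in R(h_i)$, we have $c(t(h_i))<c(h_{i+1})$. Thus the level of the matching edge falls in every affected row.

We check that $M'$ is a kernel of the active set. Each $h_{i+1}$ is dominated by $t(h_i)$. Let $f$ be an active edge outside $M_\alpha\cup M'$.

If $M_\alpha$ has an edge of lower level in the row of $f$, then so does $M'$. Otherwise $f$ is dominated by some $h\in M_\alpha$ in its column, and $f\in R(h)$. If $h\in M'$, we are done. If not, then $t(h)\in M'$, and $t(h)$ dominates $f$ by the choice of $t(h)$.

So $M'$ is a kernel with a smaller sum of levels than $M_\alpha$, a contradiction. ∎

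Let $\mathbb P_c(\varphi,t)$ be the probability that the procedure produces the colouring $\varphi$ and the pointer map $t$. Suppose this probability is positive. For an edge $h$ of colour $\alpha$, define

$$J(h)=\{f\text{ in the column of }h:\ \varphi(f)>\alpha,\ c(t(h))<c(f)<c(h)\},$$

$$F(h)=q_\alpha(t(h))\prod_{\substack{f\in R(h)\\ c(f)>c(t(h))}}(1-q_\alpha(f)),\qquad H(h)=\exp\Bigl(-\sum_{f\in J(h)}\frac1{w(f)+3}\Bigr).$$

**Lemma 7.** $\displaystyle \mathbb P_c(\varphi,t)\le(6e)^m\prod_h\frac{F(h)H(h)}{w(h)+1}$.

*Proof.* The outcome $(\varphi,t)$ requires all the activation decisions counted in $\prod_fW(f)$. For each $h$, with $\alpha=\varphi(h)$, it also requires that in round $\alpha$

- $t(h)$ is active, if $t(h)\ne*$, and
- every edge of $R(h)\cap J(h)$ is inactive.

These extra requirements concern distinct pairs (edge, round), because a column contains at most one edge of each colour. By (6), none of these pairs is a pass. So none is already counted in $\prod_fW(f)$.

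Let $f$ be an edge in one of the extra requirements, and put $s=s_\alpha(f)$. By (6), $q_\alpha(f)=1/(s+3)$. Its probabilities of being active and inactive satisfy, respectively,

$$\frac2{s+2}\le3q_\alpha(f),\qquad \frac{s}{s+2}\le(1-q_\alpha(f))^2.$$

Now apply Lemma 5. Of the factors $1-q_\alpha(f)$ that it supplies, keep those for which $f\in R(h)$ and $c(f)>c(h)$ for some $h\in M_\alpha$. All such pairs $(f,\alpha)$ are passes, by (6). Bound the other factors by $1$. This gives

$$\mathbb P_c(\varphi,t)\le\prod_h\Bigl[\frac{6F(h)}{w(h)+1}\prod_{f\in R(h)\cap J(h)}\bigl(1-q_{\varphi(h)}(f)\bigr)\Bigr].$$

By (2), each factor in the inner product is at most $\exp(-1/(w(f)+3))$. It remains to show that

$$\sum_h\ \sum_{f\in J(h)\setminus R(h)}\frac1{w(f)+3}\le m.\tag{7}$$

Let $f\in J(h)\setminus R(h)$ and $\alpha=\varphi(h)$. Then $h$ dominates $f$. Moreover, either $\alpha\notin L(f)$, or some $g\in M_\alpha$ in the row of $f$ has $c(g)<c(f)<c(h)$. In the second case $g\neq h$, and $g$ also dominates $f$. In both cases, (1) shows that $\alpha$ is a gain for $f$.

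The edge $h$ is determined by $f$ and $\alpha$. So each $f$ occurs at most $w(f)$ times in (7), which proves (7). ∎

### Proof of Proposition 4(a)

Fix $\varphi$, and consider a pair $(c,t)$ with $\mathbb P_c(\varphi,t)>0$. This time the guesser reconstructs both $c$ and $t$. We attach two labels to each edge.

The *scale* $\sigma(h)$ is the largest power of two not exceeding $w(h)+1$. It is one of the $\ell$ numbers $1,2,\dots,2^{\ell-1}$, and

$$\sigma(h)\le w(h)+1,\qquad w(h)+3\le3\sigma(h).\tag{8}$$

By Lemma 6, repeatedly taking parents from $h$ ends at an edge with no parent. Call the number of steps the *depth* of $h$. Add a common constant to all depths and reduce modulo $\ell$, obtaining labels $d(h)\in\{0,\dots,\ell-1\}$. Choose the constant so that at most $m/\ell$ edges have $d(h)=0$. If $d(h)\ge1$, then the parent of $h$, if there is one, has label $d(h)-1$.

The guesser first guesses all labels $\sigma(h)$ and $d(h)$ uniformly. It is correct with probability $\ell^{-2m}$. It then processes the edges in decreasing order of colour, and within each colour in increasing order of $d$. Remaining ties are broken in a fixed way. For each edge $h$ it guesses $t(h)$ and then $c(h)$.

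Suppose it reaches an edge $h$ of colour $\alpha$, and all guesses so far are correct. It then knows the levels of all edges of colour greater than $\alpha$. So it can compute $s_{\alpha+1}(f)$ and $q_\alpha(f)$ for every such edge $f$.

**Guessing the pointer.** If $d(h)=0$, choose uniformly among $*$ and the edges of larger colour in the column of $h$. This is correct with probability at least $1/k\ge F(h)/k$.

If $d(h)\ge1$, let $R'(h)$ consist of those $f\in R(h)$ whose row either has no edge of colour $\alpha$, or has one that is already processed. The guesser can compute $R'(h)$. The parent of $h$, if there is one, is already processed, so $t(h)\in R'(h)\cup\{*\}$.

Scan $R'(h)$ in decreasing order of level. On reaching $f$, stop and choose it with probability $q_\alpha(f)$. If nothing is chosen, choose $*$. Since $R'(h)\subseteq R(h)$, this is correct with probability at least $F(h)$.

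As $k^{m/\ell}\le2^m$, the product of the success probabilities for all pointers is at least

$$2^{-m}\prod_hF(h).\tag{9}$$

**Guessing the level.** The guesser now knows $c(t(h))$ and the set

$$Y_h=\{0,k+1\}\cup\{c(f):f\text{ in the column of }h,\ \varphi(f)>\alpha,\ \sigma(f)=\sigma(h)\}.$$

Note that $c(h)\notin Y_h$. Let $\nu_h$ be the number of points of $Y_h$ strictly between $c(t(h))$ and $c(h)$. Equivalently, $\nu_h$ is the number of edges of scale $\sigma(h)$ in $J(h)$.

Put $\theta=e^{-1/(3\sigma(h))}$. Guess $\nu_h$ by choosing each integer $\nu\ge0$ with probability $(1-\theta)\theta^\nu$. The inequality $1-e^{-x}\ge x/(1+x)$ gives $1-\theta\ge1/(4\sigma(h))$, and (8) gives $\theta^{\nu_h}\ge H(h)$. So this guess is correct with probability at least $H(h)/(4(w(h)+1))$.

Since $c(t(h))<c(h)$, the number $\nu_h$ identifies the two consecutive points of $Y_h$ that enclose $c(h)$. Let $z_h\ge1$ be the distance from $c(h)$ to the nearer of them, taking the lower one in a tie. Guess which point this is by a fair coin. Then guess $z_h$ by choosing each integer $z\ge1$ with probability

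$$\frac{\ell}{(\ell+z-1)(\ell+z)}\ \ge\ \frac1{\ell\,(1+z/\ell)^2}.$$

The probabilities on the left sum to $1$. Altogether, $c(h)$ is guessed correctly with probability at least

$$\frac{H(h)}{8\ell\,(w(h)+1)\,(1+z_h/\ell)^2}.\tag{10}$$

**Bounding the distances.** Fix a column and a number $z>0$. Consider the edges $h$ in this column that have a given scale and satisfy $z_h\ge z$. Their levels are at least $z$. Any two of their levels differ by at least $z$, because $c(h')\in Y_h$ whenever $h'$ has the larger colour. So there are at most $k/z$ such edges.

There are $\ell$ scales. Hence the $i$-th largest value of $z_h$ in the column is at most $\ell k/i$, and

$$\prod_{h\text{ in the column}}(1+z_h/\ell)\le\prod_{i=1}^k\Bigl(1+\frac ki\Bigr)=\binom{2k}{k}\le4^k.$$

There are at most $2m/k$ columns, so

$$\prod_{h\in E}(1+z_h/\ell)^2\le256^m.\tag{11}$$

**Conclusion.** Combine the factor $\ell^{-2m}$ for the labels with (9), (10) and (11). The guesser outputs $(c,t)$ with probability at least

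$$(4096\,\ell^3)^{-m}\prod_h\frac{F(h)H(h)}{w(h)+1}\ \ge\ (24576\,e\,\ell^3)^{-m}\,\mathbb P_c(\varphi,t),$$

where the inequality is Lemma 7. Summing over all pairs $(c,t)$ proves Proposition 4(a). This completes the proof of Theorem 1. ∎
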